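\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\title{Zeros of random orthogonal polynomials with\\ four-wise independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random polynomials $H_n=\sum_{|\alpha|\le n}\xi_\alpha q_\alpha$ on $\C^d$, $d\ge1$, where the $q_\alpha$ are orthonormal for a Bernstein-Markov measure on a non-pluripolar compact set $K$. The coefficients are identically distributed and non-degenerate, but we only assume that any four of them are independent. We show that the zeros converge to the equilibrium current of $K$ in probability if and only if $\Prob(|\xi_0|>e^t)=o(t^{-d})$, and almost surely if and only if $\E[\log(1+|\xi_0|)]^d<\infty$. The number four is optimal: in every dimension, convergence can fail for bounded three-wise independent coefficients.

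We also prove that the common zeros of $k$ independent polynomials of this type equidistribute when the coefficients of each are $(24k+4)$-wise independent. The main tool is a small ball inequality for projections of four-wise independent vectors which requires no moments.
\end{abstract}

\section{Introduction}

This paper is about the limiting distribution of the zeros of random polynomials in one and several complex variables. We ask how much independence the coefficients need.

\medskip

The model case is the Kac ensemble $\sum_{j=0}^n\xi_jz^j$ with i.i.d.\ non-degenerate coefficients. Hammersley \cite{Ha} found that for Gaussian coefficients the zeros cluster at the unit circle. Ibragimov and Zaporozhets \cite{IZ} proved that they equidistribute there almost surely exactly when $\E\log(1+|\xi_0|)<\infty$.

\medskip

Shiffman and Zelditch \cite{SZ}, and Bloom and Shiffman \cite{BS} in several variables, replaced the monomials by the orthonormal polynomials $q_\alpha$ of a measure $\tau$ on a compact set $K\subset\C^d$. For Gaussian coefficients, the normalized zero current of
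$$
H_n(z)=\sum_{|\alpha|\le n}\xi_\alpha q_\alpha(z)
$$
then tends to $dd^cV_K^*$, where $V_K$ is the Green function of $K$. When $d=1$ this limit is the equilibrium measure. Bloom and Dauvergne \cite{BD} proved convergence in probability for regular $K$, Bernstein-Markov $\tau$, and all non-degenerate i.i.d.\ coefficients with
\begin{equation}\label{tail}
\Prob(|\xi_0|>e^t)=o(t^{-d}),\qquad t\to\infty.
\end{equation}
For $d=1$, Dauvergne \cite{D} showed that \eqref{tail} is also necessary, and that almost sure convergence is equivalent to
\begin{equation}\label{moment}
\E[\log(1+|\xi_0|)]^d<\infty.
\end{equation}
He allows any non-polar $K$ and any measure which is regular in the sense of Stahl and Totik. Other bases and weights are treated in \cite{BBL,BDL}. Almost sure results in several variables have been obtained for coefficients with a density \cite{Ba1}, for monomial bases with $d\ge3$ \cite{Ba2,BB1}, and under power moment assumptions together with a condition on the equilibrium measure \cite{BB2}. For common zeros see \cite{BS,Ba1}, and \cite{BC} for the Kac ensemble with Bernoulli coefficients.

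\medskip

In all of these results the coefficients of $H_n$ are mutually independent. Dependent coefficients in one variable appear in \cite{HN,P,PY}, under hypotheses which keep certain coefficients or values of the polynomial from being too small.

\medskip

A family of random variables is \textit{$r$-wise independent} if any $r$ of its members are independent. Our main result, Theorem \ref{main}, says that \textit{for identically distributed, non-degenerate, four-wise independent coefficients, the zeros of $H_n$ converge to $dd^cV_K^*$ in probability if and only if \eqref{tail} holds, and almost surely if and only if \eqref{moment} holds.} This is true in every dimension and for every non-pluripolar $K$, regular or not. It contains the convergence theorems for orthonormal polynomials in \cite{BD} and \cite{D}. It also applies to sequences that are very far from i.i.d., such as $\xi_j=e^{2\pi i\theta(j)}$ for almost every real cubic polynomial $\theta$ (Example \ref{cubic}).

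\medskip

The order of independence cannot be lowered. In Theorem \ref{three} we construct, in every dimension, a Bernstein-Markov measure on the torus and bounded three-wise independent coefficients for which convergence in probability fails. When $d=1$, there are infinitely many $n$ for which, with probability bounded below, at least $n/7$ zeros of $H_n$ lie at the origin.

\medskip

In Theorem \ref{common} we treat the common zeros of $k$ independent polynomials, for regular $K$. They converge to $(dd^cV_K)^k$ under \eqref{tail} or \eqref{moment}, in the corresponding sense, if the coefficients of each polynomial are $4h$-wise independent and $h(d-k+1)>6k$. In particular four-wise independence suffices when $d\ge7k$.

\medskip

As in \cite{BD}, we prove convergence of $\frac1n\log|H_n|$, and the difficulty is the lower bound. In \cite{BD} it comes from the Kolmogorov-Rogozin inequality at a point, which uses full independence. We look at $H_n$ on a small ball instead. If $H_n$ is exponentially too small there, then its coefficient vector is close to a fixed subspace of codimension of order $n^d$. Theorem \ref{smallball} shows that this is unlikely.

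\medskip

For independent coordinates, small ball estimates for projections are well known; see \cite{RV}. For four-wise independent coordinates with bounded fourth moments, one gets such an estimate by computing the variance of a quadratic form. Neither approach is available under \eqref{moment}: there may be no finite power moment, and conditioning on the large coefficients destroys four-wise independence. We choose a Euclidean structure, adapted to the law of the coefficients, in which the large terms point in nearly orthogonal directions and so cannot cancel. The equation which defines this structure is of the type used by Maronna \cite{M} in robust statistics, and is related to Forster's isotropic position \cite{F}. The idea of rescaling in order to rule out linear relations comes from the rank bounds for design matrices in \cite{BDWY}.

\bigskip

\noindent\textbf{Further work.}\qquad Our result on common zeros is not known to be sharp. We have not been able to decide whether four-wise independence suffices in every codimension.

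\section{Preliminaries}

We write $\cP_n$ for the polynomials of degree at most $n$ on $\C^d$, $N_n=\binom{n+d}{d}$ for its dimension, and $\|\cdot\|_E$ for the supremum norm on $E$. The $L^2$ norm on a ball is taken with respect to normalized Lebesgue measure. We put $dd^c=\frac i\pi\partial\bar\partial$. Constants $c,C>0$ may change from line to line. See \cite{K,De} for the background in pluripotential theory.

\medskip

Throughout, $K\subset\C^d$ is compact and non-pluripolar, and
$$
V_K(z)=\sup\left\{\tfrac1b\log|p(z)| : b\ge1,\ p\in\cP_b,\ \|p\|_K\le1\right\}.
$$
Let $V=V_K^*$ be its upper semicontinuous regularization. Then $V$ is plurisubharmonic, $V\ge0$, $V=V_K$ almost everywhere, and $V-\log^+|z|$ is bounded. The set $K$ is \textit{regular} if $V_K$ is continuous. The Lelong class consists of the plurisubharmonic functions $u\not\equiv-\infty$ with $u\le\log^+|z|+O(1)$.

\begin{theorem}[\cite{H}, Theorems 3.2.12 and 3.2.13]\label{hartogs}
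Let $u_n$ be plurisubharmonic functions on $\C^d$ which are locally uniformly bounded above. Either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a plurisubharmonic function $u$. Along this subsequence, $\limsup u_n=u$ almost everywhere, and $\limsup\sup_Eu_n\le\sup_Eu$ for every compact set $E$.
\end{theorem}

We will use two elementary lemmas.

\begin{lemma}\label{growth}
If $g$ is a polynomial of degree at most $t$ on $\C^{d}$, $|w|\le R$ and $0<s\le R$, then
$$
\|g\|_{B(0,R)}\le 2^{d}(4R/s)^t\|g\|_{L^2(B(w,s))}.
$$
\end{lemma}

\begin{proof}
The maximum principle on complex lines through $w$ gives $\|g\|_{B(w,2R)}\le(4R/s)^t\|g\|_{B(w,s/2)}$. Now apply the submean inequality to $|g|^2$ on balls of radius $s/2$.
\end{proof}

\begin{lemma}\label{minmax}
Let $\|\cdot\|_*$ be a Hermitian seminorm on a finite dimensional Hilbert space. Suppose that $\|f\|_*\ge\lambda\|f\|$ on a subspace of dimension $m$. Then there is an orthogonal projection $\Pi$ of rank $m$ such that $\|f\|_*\ge\lambda\|\Pi f\|$ for all $f$.
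\end{lemma}

\begin{proof}
Write $\|f\|_*^2=\langle Mf,f\rangle$ with $M\ge0$. By the min-max principle, $M$ has $m$ orthonormal eigenvectors with eigenvalues at least $\lambda^2$. Project onto their span.
\end{proof}

\section{Construction of random polynomials}

Let $\tau$ be a probability measure on $K$ such that $\|f\|_\tau:=\|f\|_{L^2(\tau)}$ is a norm on polynomials. Order the monomials $z^\alpha$, $\alpha\in\N^d$, by degree and then lexicographically, and let $q_\alpha$ be the result of the Gram-Schmidt procedure. Set
$$
\cK_n(z)=\Big(\sum_{|\alpha|\le n}|q_\alpha(z)|^2\Big)^{1/2},\qquad\text{so that}\quad |f|\le\|f\|_\tau\,\cK_n\quad\text{for } f\in\cP_n .
$$
Our standing assumption on $\tau$ is that
\begin{equation}\label{reg}
\tfrac1n\log\cK_n\text{ is locally uniformly bounded above, and }\limsup_{n\to\infty}\tfrac1n\log\cK_n\le V.
\end{equation}
The measure $\tau$ has the \textit{Bernstein-Markov property} if $\|f\|_K\le e^{o(n)}\|f\|_\tau$ uniformly over $f\in\cP_n$. This implies \eqref{reg}, because $|f|\le\|f\|_Ke^{nV}$. When $d=1$, \eqref{reg} also holds for every Stahl-Totik regular measure with support $K$ (\cite{ST}, Theorem 3.2.1).

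\medskip

Given complex random variables $\xi_\alpha$, define
$$
H_n=\sum_{|\alpha|\le n}\xi_\alpha q_\alpha,\qquad M_n=\max_{|\alpha|\le n}\log(1+|\xi_\alpha|).
$$
The basis $q_\alpha$ identifies $(\cP_n,\|\cdot\|_\tau)$ with $\C^{N_n}$, and $H_n$ with its coefficient vector. In particular $\|H_n\|_\tau\le\sqrt{N_n}\,e^{M_n}$.

Let $\mathcal Q(\xi;r)=\sup_{x\in\C}\Prob(|\xi-x|<r)$. We call the $\xi_\alpha$ \textit{uniformly non-degenerate} if there are $r,\kappa>0$ such that $\mathcal Q(\xi_\alpha;r)\le1-\kappa$ for all $\alpha$. This holds if they have a common law which is not a point mass.

\begin{lemma}\label{upper}
Let the $\xi_\alpha$ be identically distributed. If \eqref{tail} holds, then $M_n/n\to0$ in probability. If \eqref{moment} holds, then $M_n/n\to0$ almost surely.
\end{lemma}

\begin{proof}
The first claim is a union bound over $N_n=O(n^d)$ indices. Under \eqref{moment}, the series $\sum_\alpha\Prob(\log(1+|\xi_\alpha|)>\epsilon|\alpha|)$ converges for each $\epsilon>0$, so the second claim follows from the Borel-Cantelli lemma.
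\end{proof}

\section{Zeros of random polynomials}

For $f_n\in\cP_n$ let $Z_{f_n}=dd^c(\frac1n\log|f_n|)$, with $Z_{f_n}=0$ if $f_n\equiv0$. When $d=1$, this is $\frac1n$ times the counting measure of the zeros. We use the weak* topology, which is metrizable on positive currents. Thus convergence in probability means that every subsequence has a further subsequence which converges almost surely.

\medskip

We give one deterministic criterion for convergence and one for its failure. Let $B$ be a closed ball with rational centre and radius, and let $a$ be rational. We call $(B,a)$ a \textit{test pair} if, for some $b\ge1$, there is $p\in\cP_b$ with $\|p\|_K\le1$ and $|p|\ge e^{ba}$ on $B$. Below, $n$ runs through an infinite subset of $\N$.

\begin{theorem}\label{criterion}
Let $f_n\in\cP_n$. Suppose that
\begin{enumerate}[nosep,label=(\roman*)]
\item $\limsup\frac1n\log\|f_n\|_\tau\le0$;
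\item $\liminf\frac1n\log\|f_n\|_B\ge a$ for every test pair $(B,a)$.
\end{enumerate}
Then $\frac1n\log|f_n|\to V$ in $L^1_{loc}$, and so $Z_{f_n}\to dd^cV$.
\end{theorem}

\begin{proof}
By (i), (ii), \eqref{reg} and Theorem \ref{hartogs}, every subsequence of $\frac1n\log|f_n|$ has a further subsequence converging to a plurisubharmonic function $u\le V$. If $u\ne V$, then $u(z_0)<V_K(z_0)$ at some point, since $V_K=V$ almost everywhere. Choose $p\in\cP_b$ with $\|p\|_K\le1$ and a rational $a$ with $u(z_0)<a<\frac1b\log|p(z_0)|$. By upper semicontinuity, there is a test pair $(B,a)$ with $\sup_Bu<a$. By Theorem \ref{hartogs}, this contradicts (ii).
\end{proof}

\begin{theorem}\label{obstruction}
Let $A=1+\sup_KV$. Suppose that $f_n\in\cP_n\setminus\{0\}$ lies within $L^2(\tau)$-distance $e^{-An}\|f_n\|_\tau$ of $\cP_{\lfloor n/2\rfloor}$. Then $Z_{f_n}$ does not converge to $dd^cV$.
\end{theorem}

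\begin{proof}
Normalize so that $\|f_n\|_\tau=1$. Then $\|f_n\|_K\ge1$ and $|f_n|\le\cK_{\lfloor n/2\rfloor}+e^{-An}\cK_n$. By \eqref{reg} and Theorem \ref{hartogs}, a subsequence of $\frac1n\log|f_n|$ converges to a plurisubharmonic function $u$ with
$$
\sup_Ku\ge0,\qquad u\le\max(V/2,\,V-A).
$$
If $dd^cu=dd^cV$, then $u-V$ is pluriharmonic and non-positive on $\C^d$, and hence constant. Letting $z\to\infty$ shows that this constant is at most $-A$. Then $\sup_Ku\le-1$, a contradiction.
\end{proof}

\section{A small ball inequality}

The case $h=1$ of the next theorem is all that is needed until Section \ref{S:common}.

\begin{theorem}\label{smallball}
Let $h\ge1$, and let $\xi=(\xi_1,\dots,\xi_N)$ have $4h$-wise independent complex coordinates with $\mathcal Q(\xi_j;r)\le1-\kappa$ for all $j$. There are $c,C>0$, depending only on $h$ and $\kappa$, such that for every orthogonal projection $\Pi$ of rank $m\ge1$ and every $x\in\C^N$,
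$$
\Prob\big(\|\Pi\xi-x\|\le cr\sqrt m\big)\le Cm^{-h/6}.
$$
\end{theorem}

We begin with the rescaling described in the introduction.

\begin{lemma}\label{scaling}
Let $v_1,\dots,v_N\in\C^m\setminus\{0\}$ satisfy $\sum_jv_jv_j^*=I$. Let $\zeta_1,\dots,\zeta_N$ be bounded random variables with $\Prob(|\zeta_j|\ge1)\ge\kappa$, and let $0<\gamma<\kappa$. There is an invertible matrix $T$ with $\|T\|^2\le\gamma/\kappa$ such that, if
$$
u_j=\frac{Tv_j}{\|Tv_j\|},\qquad y_j=\zeta_j\|Tv_j\|,\qquad w_j=\E\min(1,|y_j|^2),
$$
then
\begin{equation}\label{balance}
\sum_jw_ju_ju_j^*=\gamma I.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(s)=s$ for $0\le s\le1$ and $\Psi(s)=1+\log s$ for $s\ge1$. Then $\Psi$ is $C^1$ and increasing, $s\Psi'(s)=\min(1,s)$, and $\Psi(s)\ge\log(1+s)$. For invertible $T$ put
$$
\Phi(T)=\sum_j\E\,\Psi(|\zeta_j|^2\|Tv_j\|^2)-\gamma\log\det(TT^*).
$$
Let $U$ be the matrix with columns $Tv_j$, so that $UU^*=TT^*$. Hadamard's inequality gives
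$$
\prod_j(1+\|Tv_j\|^2)\ge\det(I+U^*U)=\det(I+TT^*).
$$
Hence, if $s_1,\dots,s_m$ are the eigenvalues of $TT^*$,
$$
\Phi(T)\ge\sum_{i=1}^m\big(\kappa\log(1+s_i)-\gamma\log s_i\big).
$$
Since $0<\gamma<\kappa$, each summand tends to $+\infty$ as $s_i\to0$ or $\infty$. So $\Phi$ attains its minimum at some $T$. Differentiating $\Phi((I+tE)T)$ at $t=0$ for a Hermitian matrix $E$, we get $\sum_jw_j\langle Eu_j,u_j\rangle=\gamma\operatorname{tr}E$. This is \eqref{balance}.

Testing \eqref{balance} on $u_j$ gives $w_j\le\gamma<\kappa$. As $w_j\ge\kappa\min(1,\|Tv_j\|^2)$, it follows that $\|Tv_j\|^2\le w_j/\kappa$. Therefore $TT^*=\sum_j\|Tv_j\|^2u_ju_j^*\le(\gamma/\kappa)I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallball}]
Let $\xi'$ be an independent copy of the vector $\xi$, and let $\zeta=(\xi-\xi')/r$. The $\zeta_j$ are $4h$-wise independent, each has a symmetric law, and $\Prob(|\zeta_j|\ge1)\ge\kappa$. The square of the probability in the theorem is at most $\Prob(\|\Pi\zeta\|\le2c\sqrt m)$. So it is enough to prove, for all $\zeta$ with these three properties and all $\Pi$ of rank $m$, that
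\begin{equation}\label{sym}
\Prob(\|\Pi\zeta\|\le c_h\sqrt m)\le C_hm^{-h/3}.
\end{equation}
We use induction on $h$. The case $h=0$ is trivial, with $c_0=C_0=1$. For $h\ge1$ put $c_h=\min(c_{h-1}/2,\sqrt\kappa/3)$, and let $\mathcal B$ be the event in \eqref{sym}. We may assume that $m$ is large. We may also assume that $\zeta$ is bounded, by replacing $\zeta_j$ with $\zeta_j\min(1,M/|\zeta_j|)$ and letting $M\to\infty$.

\medskip

Choosing an orthonormal basis of the range of $\Pi$, we can write $\|\Pi\zeta\|=\|\sum_j\zeta_jv_j\|$ with $v_j\in\C^m$ and $\sum_j v_jv_j^*=I$. Discard the indices with $v_j=0$, and apply Lemma \ref{scaling} with $\gamma=m^{-2/3}$. Put $R=m^{1/3}$ and $g_{ij}=\langle u_i,u_j\rangle$. By \eqref{balance},
\begin{equation}\label{sums}
\sum_jw_j=R,\qquad\sum_iw_i|g_{ij}|^2=\gamma,\qquad\sum_{i,j}w_iw_j|g_{ij}|^2=R^{-1}.
\end{equation}
Let $S=\{j:|y_j|>1\}$, $a_j=y_j\mathbf 1_{j\notin S}$ and $\theta_j=\min(1,|y_j|^2)$. Then
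$$
T\sum_j\zeta_jv_j=Y+Y',\qquad\text{where}\quad Y=\sum_ja_ju_j,\quad Y'=\sum_{j\in S}y_ju_j.
$$
We consider four error terms:
$$
X_1=\sum_j(\theta_j-w_j),\quad X_2=\sum_{i\ne j}a_i\bar a_jg_{ij},\quad
X_3=\sum_{j\in S}|\langle Y,u_j\rangle|^2,\quad X_4=\sum_{\substack{i,j\in S\\ i\ne j}}|g_{ij}|^2.
$$

Suppose that $X_4\le1/4$. Then the Gram matrix of $(u_j)_{j\in S}$ is within $1/2$ of the identity in operator norm. With $\Sigma=\sum_{j\in S}|y_j|^2\ge|S|$, we get $\|Y'\|^2\ge\Sigma/2$. Also $2|\langle Y,Y'\rangle|\le2\sqrt{\Sigma X_3}\le\Sigma/4+4X_3$. Since $\sum_j|a_j|^2+|S|=R+X_1$,
$$
\|Y+Y'\|^2\ge\sum_j|a_j|^2+X_2+\frac{|S|}4-4X_3\ge\frac{R+X_1}4+X_2-4X_3.
$$
If moreover $|X_1|,|X_2|,X_3\le R/42$, the right side is at least $R/8$. Then $\|\Pi\zeta\|^2\ge\kappa R/(8\gamma)=\kappa m/8$, and $\mathcal B$ does not occur. It remains to show that
\begin{equation}\label{errors}
\Prob\big(\max(|X_1|,|X_2|,X_3)>R/42\big)\le CR^{-h},\qquad \Prob(\mathcal B,\ X_4>1/4)\le CR^{-h}.
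\end{equation}

Each of $X_1^{2h}$, $X_2^{2h}$ and $X_3^h$ is a sum of terms involving at most $4h$ coordinates. We may therefore compute their expectations as if the $y_j$ were mutually independent. Rosenthal's inequality gives $\E X_1^{2h}\le CR^h$. For the other two, set
$$
\Gamma=\sum_{i\ne j}\theta_i\theta_j|g_{ij}|^2.
$$
By symmetry we may multiply the $y_j$ by independent random signs. This does not change $S$ or $\Gamma$. As a function of the signs, $X_2$ is a polynomial of degree two with second moment at most $2\Gamma$, and each $\langle Y,u_j\rangle$ is linear. All $L^p$ norms, $p<\infty$, of a polynomial of degree at most two in random signs are bounded by a constant $C_p$ times its $L^2$ norm (\cite{O}, Theorem 9.21). With Minkowski's inequality for $X_3$, this gives
$$
\E X_2^{2h}\le C\,\E\Gamma^h,\qquad \E X_3^h\le C\,\E\Gamma^h.
$$
Now expand $\Gamma^{l+1}$ and fix the first $l$ pairs of indices. They involve at most $2l$ indices. In the last pair, bound $\theta_i$ by $1$ if $i$ is one of these, and use independence otherwise. By \eqref{sums},
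$$
\E\Gamma^{l+1}\le(R^{-1}+4l\gamma+4l^2)\,\E\Gamma^l.
$$
So $\E\Gamma^h\le C$, and Markov's inequality proves the first bound in \eqref{errors}.

\medskip

For the second bound, fix $i\ne j$. Let $\Pi_{ij}$ be the projection onto an $(m-2)$-dimensional subspace of the range of $\Pi$ on which the $i$th and $j$th coordinates vanish. Then $\Pi_{ij}\zeta$ does not involve $\zeta_i$ or $\zeta_j$, and on $\mathcal B$ we have $\|\Pi_{ij}\zeta\|\le c_{h-1}\sqrt{m-2}$. Conditionally on $\{i,j\in S\}$, the other coordinates are $(4h-2)$-wise independent and have unchanged laws. As $\Prob(i,j\in S)\le w_iw_j$, the inductive hypothesis and \eqref{sums} give
$$
\Prob(\mathcal B,\ X_4>1/4)\le4\sum_{i\ne j}|g_{ij}|^2\,\Prob(\mathcal B,\ i,j\in S)\le4R^{-1}C_{h-1}(m-2)^{-(h-1)/3}\le CR^{-h}.
$$
This proves \eqref{errors}, and hence \eqref{sym}.
\end{proof}

\section{Convergence in probability and almost sure convergence}

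We first check hypothesis (ii) of Theorem \ref{criterion}. The bound $n^{-d/6}$ supplied by Theorem \ref{smallball} need not be summable, so we use a single projection for a whole range of degrees.

\begin{proposition}\label{lower}
Let the $\xi_\alpha$ be four-wise independent and uniformly non-degenerate. For every test pair $(B,a)$, almost surely $\liminf_n\frac1n\log\|H_n\|_B\ge a$.
\end{proposition}

\begin{proof}
Let $p\in\cP_b$ be as in the definition of a test pair. Fix $\delta\in(0,1)$, and put
$$
W_n=\{p^lg: g\in\cP_{\lfloor\delta n\rfloor}\}\subset\cP_n,\qquad l=\lfloor(1-\delta)n/b\rfloor.
$$
By Lemma \ref{growth},
$$
\|p^lg\|_\tau\le\|g\|_K\le C^{1+\delta n}\|g\|_{L^2(B)}\le C^{1+\delta n}e^{-bla}\|p^lg\|_{L^2(B)}.
$$
So for large $n$ we have $\|f\|_{L^2(B)}\ge\lambda_n\|f\|_\tau$ on $W_n$, where $\lambda_n=e^{n(a-C'\delta)}$ and $C'$ does not depend on $\delta$. Lemma \ref{minmax} gives a projection $\Pi$ on $\cP_n$, of rank $N_{\lfloor\delta n\rfloor}$, such that $\|f\|_{L^2(B)}\ge\lambda_n\|\Pi f\|_\tau$ for all $f\in\cP_n$.

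Choose $\eta\in(0,\delta)$ such that $N_n-N_{\lfloor(1-\eta)n\rfloor}\le\frac12N_{\lfloor\delta n\rfloor}$ for all large $n$. Let $\Pi'$ be the projection onto the intersection of $\cP_{\lfloor(1-\eta)n\rfloor}$ with the range of $\Pi$. Its rank is at least $\frac12N_{\lfloor\delta n\rfloor}$. If $(1-\eta)n\le j\le n$, then $H_n-H_j$ is orthogonal to the range of $\Pi'$, and so
$$
\|H_j\|_B\ge\lambda_n\|\Pi'H_j\|_\tau=\lambda_n\|\Pi'H_n\|_\tau.
$$
By Theorem \ref{smallball}, the right side is at least $cr\lambda_n$ outside an event of probability $O(n^{-d/6})$. These probabilities are summable along $n=\lceil(1+\eta)^i\rceil$, and the corresponding intervals $[(1-\eta)n,n]$ cover all large integers. Apply the Borel-Cantelli lemma, and let $\delta\to0$ along a sequence.
\end{proof}

There are countably many test pairs. Combining Proposition \ref{lower} with Theorem \ref{criterion} therefore gives the following result, in which the coefficients need not have a common law.

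\begin{theorem}\label{general}
Let the $\xi_\alpha$ be four-wise independent and uniformly non-degenerate. With probability one, $\frac1n\log|H_n|\to V$ in $L^1_{loc}$ along every subsequence on which $M_n/n\to0$.
\end{theorem}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $d\ge1$, let $K\subset\C^d$ be compact and non-pluripolar, and let $\tau$ be a Bernstein-Markov measure on $K$, or more generally satisfy \eqref{reg}. Let the $\xi_\alpha$ be identically distributed, non-degenerate and four-wise independent. Then:
\begin{enumerate}[nosep,label=(\roman*)]
\item $Z_{H_n}\to dd^cV_K^*$ in probability if and only if $\Prob(|\xi_0|>e^t)=o(t^{-d})$.
\item $Z_{H_n}\to dd^cV_K^*$ almost surely if and only if $\E[\log(1+|\xi_0|)]^d<\infty$.
\end{enumerate}
In both cases $\frac1n\log|H_n|\to V_K^*$ in $L^1_{loc}(\C^d)$ in the same sense.
\end{theorem}

\begin{proof}
Sufficiency and the last assertion follow from Lemma \ref{upper} and Theorem \ref{general}. For necessity we look for a dominant coefficient of low degree, as in \cite{IZ,BD,D}. Only pairwise independence is used.

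Let $F(t)=\Prob(|\xi_0|>e^t)$, let $A$ be as in Theorem \ref{obstruction}, and define
$$
\mathcal E(n,t)=\Big\{\max_{|\alpha|\le n/2}|\xi_\alpha|>e^{2t},\quad\max_{n/2<|\beta|\le n}|\xi_\beta|\le e^t\Big\}.
$$
If $t\ge2An$ and $n$ is large, then $H_n$ satisfies the hypothesis of Theorem \ref{obstruction} on this event.

\medskip

Suppose that \eqref{tail} fails, and put $G(t)=t^dF(t)$. As $F$ is monotone, we can choose $c_1$ with $0<c_1<\limsup_iG(2^i)$. There are infinitely many $t=2^i$ with $G(2t)\ge\max(c_1,G(t)/2)$, since otherwise $G(2^i)$ would eventually stay below $c_1$. For these $t$,
$$
F(t)\ge F(2t)\ge\max\big(c_1(2t)^{-d},\ 2^{-d-1}F(t)\big).
$$
Fix $\eta\in(0,1/2)$, and let $n=n(t)$ be the largest integer with $N_nF(t)\le\eta$. Then $n\to\infty$, and $N_nF(t)\ge\eta/2$ for large $t$. Also $n^d/d!\le\eta(2t)^d/c_1$, so $t\ge2An$ if $\eta$ is small enough. For $|\alpha|\le n/2$, consider the event that $|\xi_\alpha|>e^{2t}$ and all other coefficients of $H_n$ have modulus at most $e^t$. These events are disjoint, and so by pairwise independence
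$$
\Prob(\mathcal E(n,t))\ge N_{\lfloor n/2\rfloor}F(2t)\big(1-N_nF(t)\big)\ge c>0.
$$
Along any subsequence of these pairs $(n,t)$, the event $\mathcal E(n,t)$ occurs infinitely often with probability at least $c$. By Theorem \ref{obstruction}, no such subsequence of $Z_{H_n}$ converges almost surely to $dd^cV$. This proves (i).

\medskip

For (ii) it remains to consider the case where \eqref{tail} holds and \eqref{moment} fails. Put $n_i=2^i$, $t_i=2An_i$ and $I_i=\{\alpha:n_i/4<|\alpha|\le n_i/2\}$. Then
$$
N_{n_i}F(t_i)\to0,\qquad\sum_i|I_i|F(2t_i)=\infty.
$$
For large $i_0$, choose $i_1$ so that $\Lambda=\sum_{i=i_0}^{i_1}|I_i|F(2t_i)$ lies in $[1/4,1/2]$. The events $\{|\xi_\alpha|>e^{2t_i}\}$, for $\alpha\in I_i$ and $i_0\le i\le i_1$, are pairwise independent. So at least one of them occurs with probability at least $\Lambda-\Lambda^2/2\ge1/5$. The probability that one of them occurs while the corresponding $\mathcal E(n_i,t_i)$ fails is at most $\Lambda\sup_{i\ge i_0}N_{n_i}F(t_i)$, which tends to $0$ as $i_0\to\infty$. Hence $\mathcal E(n_i,t_i)$ occurs infinitely often with probability at least $1/5$, and Theorem \ref{obstruction} rules out almost sure convergence.
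\end{proof}

\begin{Example}\label{cubic}
Let $d=1$, and let $\theta(j)=\theta_0+\theta_1j+\theta_2j^2+\theta_3j^3$, where $(\theta_0,\dots,\theta_3)$ is uniform on $[0,1]^4$. The values $\theta(j)$ modulo $1$ are uniform and four-wise independent, because a nonsingular integer matrix preserves Haar measure on the torus. Fix $K$ and $\tau$ as in Theorem \ref{main}. Then, for almost every cubic $\theta$, the zeros of $\sum_{j\le n}e^{2\pi i\theta(j)}q_j$ converge to the equilibrium measure of $K$. The same is true with the coefficients $(-1)^{\lfloor2\theta(j)\rfloor}$.
\end{Example}

\section{Three-wise independent coefficients}

In this section we show that Theorem \ref{main} fails for three-wise independent coefficients. Let $\nu$ be the law with density $\frac3{16}(3-x^2)$ on $[-1,1]$. The first lemma says that three-wise independent variables can satisfy arbitrarily many linear equations at once, with probability bounded below.

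\begin{lemma}\label{gadget}
There is an absolute constant $c>0$ with the following property. For every $J\ge1$ and $y\in[-J^{-2},J^{-2}]^J$, there are three-wise independent variables $\eta_{j,i}$, $1\le j\le J$, $1\le i\le4$, each with law $\nu$, such that
$$
\Prob\Big(\sum_{i=1}^4\eta_{j,i}=y_j\text{ for all }j\Big)\ge c.
$$
Their joint law can be chosen to depend measurably on $y$.
\end{lemma}

\begin{proof}
Let $f_l$ be the density of a sum of $l$ independent uniform variables on $[-1,1]$. For $|t|\le1$, let $\mu_t$ be the law of four such variables conditioned to have sum $t$. Under $\mu_t$, each coordinate has density $f_3(t-x)/(2f_4(t))$ on $[-1,1]$. At $t=0$ this is the density of $\nu$, and in general it differs from that density by $O(|t|)$. Any three coordinates have a joint density bounded by an absolute constant.

Let $\mu=\mu_{y_1}\otimes\dots\otimes\mu_{y_J}$, and call the four coordinates of each factor a block. For a set $S$ of at most three coordinates, let $\rho_S$ be the density with respect to $\nu^{S}$ of the corresponding marginal of $\mu$. We use the Hoeffding decomposition
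$$
\rho_S=\sum_{S'\subset S}\psi_{S'},\qquad\psi_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\rho_{S'}.
$$
Here $\psi_\emptyset=1$, and $\psi_S$ has $\nu$-integral zero in each of its variables. Since the blocks are independent, $\psi_S$ is the product of the functions $\psi_{S'}$, where $S'$ runs over the intersections of $S$ with the blocks. Each factor is bounded by $C$, and by $CJ^{-2}$ if $|S'|=1$.

Call $S$ \textit{local} if it consists of two or three coordinates from one block. Call the other nonempty sets of size at most three \textit{non-local}. There are $O(J^l)$ sets meeting exactly $l$ blocks. A non-local set has at least one factor with $|S'|=1$, and it has three if $l=3$. Therefore
$$
\sum_{S\text{ non-local}}\|\psi_S\|_\infty\le C(J\cdot J^{-2}+J^2\cdot J^{-2}+J^3\cdot J^{-6})\le C.
$$
For a small absolute constant $c$, and $c'=2c/(1-c)$, the functions
$$
1-c'\sum_{S\text{ non-local}}\psi_S\qquad\text{and}\qquad\prod_{j=1}^J\Big(1-c'\sum_{S\text{ local in block }j}\psi_S\Big)
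$$
are thus probability densities with respect to $\nu^{4J}$. Let $\mu'$ and $\mu''$ be the corresponding laws.

Consider the mixture $c\mu+\frac{1-c}2(\mu'+\mu'')$. A set $S$ of at most three coordinates cannot contain local sets from two different blocks. Hence the marginal of the mixture on $S$ has density
$$
c\sum_{S'\subset S}\psi_{S'}+(1-c)-c\sum_{\emptyset\ne S'\subset S}\psi_{S'}=1.
$$
So the mixture has the required marginals. All of the equations hold $\mu$-almost surely.
\end{proof}

\begin{theorem}\label{three}
Let $d\ge1$, and let $K$ be the unit torus in $\C^d$. There are a Bernstein-Markov measure $\tau$ on $K$, three-wise independent coefficients $\xi_\alpha$ with law $\nu$, and $c>0$, such that for infinitely many $n$,
$$
\Prob\big(H_n\text{ vanishes to order at least }n/7\text{ at the origin}\big)\ge c.
$$
In particular, $Z_{H_n}$ does not converge to $dd^cV_K$ in probability.
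\end{theorem}

\begin{proof}
We recall some facts from \cite{Si}, Sections 1.5 and 1.7. For any sequence $a_j\in(-1,1)$, there is a probability measure $\sigma$ on the unit circle whose orthonormal polynomials are given by $\varphi_0=\varphi_0^*=1$ and
\begin{equation}\label{szego}
\varphi_{j+1}=\frac{z\varphi_j-a_j\varphi_j^*}{\sqrt{1-a_j^2}},\qquad
\varphi_{j+1}^*=\frac{\varphi_j^*-a_jz\varphi_j}{\sqrt{1-a_j^2}}.
\end{equation}
These polynomials have real coefficients, $\varphi_j^*$ has no zeros in the closed unit disk, and $|\varphi_j^*|=|\varphi_j|$ on the circle. We take $\tau$ to be the product of $\sigma$ with Haar measure on the other $d-1$ circles. Writing $z=(z_1,z')$ and $\alpha=(j,\beta)$, we then have $q_\alpha=\varphi_j(z_1)(z')^\beta$.

\medskip

We define the $a_j$ in stages, using integers $L_1<L_2<\dots$. Put $L_0=0$, and suppose that the stages before $s$ are complete, so that $\varphi_j$ is determined for $j\le j_0:=7L_{s-1}$. Let $Q=\varphi_{j_0}^*$, and let $C_s$ be the maximum of $|\varphi_j/Q|$ over $j\le j_0$ and the closed unit disk. Choose an integer $L=L_s>\max(j_0,2C_s)$. Put
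$$
\lambda=L^{2d+2},\qquad b_i=\sqrt{1+(i-1)\lambda^2},\qquad a_{iL-1}=-\lambda/b_i\quad(i=2,3,4,5).
$$
Set all other $a_j$ with $j_0\le j<7L$ equal to zero. Note that $(1-a_{iL-1}^2)^{1/2}=b_{i-1}/b_i$.

By \eqref{szego}, stage $s$ increases the supremum of $|\varphi_j|$ on the circle by a factor of at most $16b_5$, and only for $j\ge2L_s$. Since $L_s>7L_{s-1}$, this supremum is $e^{O(\log^2j)}$. Hence $\|\cK_n\|_K=e^{o(n)}$, and $\tau$ has the Bernstein-Markov property.

\medskip

For $j_0\le j<2L$ we have $\varphi_j=z^{j-j_0}\varphi_{j_0}$ and $\varphi_j^*=Q$. In particular, $|\varphi_j/Q|\le C_s$ on the disk for all $j<2L$. We now work modulo $z^L$. For each $i=2,\dots,5$ we have $z\varphi_{iL-1}\equiv0$. Induction on $i$ in \eqref{szego} then gives $\varphi_{iL}^*\equiv b_iQ$ and $\varphi_{iL}\equiv\lambda Q$. Thus
\begin{equation}\label{waves}
\varphi_{iL+j}\equiv\lambda z^jQ\quad(2\le i\le5,\ 0\le j<L),\qquad\varphi_j\equiv0\quad(6L\le j\le7L).
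\end{equation}

Next we construct the coefficients. Assign to stage $s$ the indices $(iL+j,\beta)$ with $2\le i\le5$, $0\le j<L$ and $|\beta|<L$. They form $J\le L^d$ blocks of four, labelled by $(j,\beta)$. First sample all unassigned coefficients independently with law $\nu$, and then sample the stages in order. At stage $s$, the numbers $y_{j,\beta}$ defined by
$$
\sum_{j\ge0}y_{j,\beta}z^j=-\frac1{\lambda Q(z)}\sum_{l<2L}\xi_{(l,\beta)}\varphi_l(z)
$$
are already known. They are real, and Cauchy's estimate gives $|y_{j,\beta}|\le2LC_s/\lambda\le J^{-2}$. Conditionally on everything sampled so far, use Lemma \ref{gadget} to sample the coefficients of stage $s$. Then, with probability at least $c$,
\begin{equation}\label{equations}
\sum_{i=2}^5\xi_{(iL+j,\beta)}=y_{j,\beta}\qquad\text{for all } j<L,\ |\beta|<L.
\end{equation}
Given the past, any three or fewer coefficients of one stage are independent with law $\nu$. By induction over the stages, the whole family is three-wise independent.

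\medskip

Let $n=7L$. On the event \eqref{equations}, it follows from \eqref{waves} that the coefficient of $(z')^\beta$ in $H_n$ is divisible by $z_1^L$ whenever $|\beta|<L$. So $H_n$ vanishes to order at least $L$ at the origin. As $H_n\not\equiv0$ almost surely, the current $Z_{H_n}$ then has Lelong number at least $1/7$ there. Its mass in $B(0,1/2)$ is therefore at least a positive constant depending only on $d$. But $V_K=0$ on the unit polydisk.
\end{proof}

\section{Common zeros}\label{S:common}

In this section $K$ is regular and $\tau$ has the Bernstein-Markov property. We add one equation at a time, as in the Gaussian case \cite{BS}. For this we must bound $|H_n|$ from below on the zero set of the earlier equations.

\medskip

We use homogeneous coordinates $x=(x_0,x')\in\C^{d+1}$, and let $\Omega=\{x_0\ne0\}$. For $f\in\cP_b$ put $\tilde f(x)=x_0^bf(x'/x_0)$. The function $\tilde V(x)=\log|x_0|+V(x'/x_0)$ is continuous on $\Omega$. It extends to a plurisubharmonic function on $\C^{d+1}$, with $\tilde V-\log|x|$ bounded. Let $\tilde u_n=\frac1n\log|\tilde H_n|$ and $\delta_n=\frac1n\log^+\|H_n\|_K$. Then
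\begin{equation}\label{hom-upper}
\tilde u_n\le\tilde V+\delta_n,\qquad0\le\delta_n\le M_n/n+o(1).
\end{equation}

By a \textit{cone} of dimension $d'$ and degree $D$ we mean the lift to $\C^{d+1}$ of an effective projective cycle of pure dimension $d'-1$ and degree $D$. Sums and integrals over a cone are taken with multiplicity.

\begin{lemma}\label{projections}
Let $X$ be a cone of dimension $d'\ge2$ and degree $D$. There are $\binom{d+1}{d'}$ linear surjections $\pi:\C^{d+1}\to\C^{d'}$, of norm at most $2$, such that:
\begin{enumerate}[nosep,label=(\roman*)]
\item $|x|\le CD|\pi x|$ on $X$;
\item the volume form of $X$ is at most $C$ times the sum of the pullbacks of Lebesgue measure under the maps $\pi$;
\item each $\pi|_X$ is a branched covering with $D$ sheets, and its branch values lie in a hypersurface of degree at most $D^2$.
\end{enumerate}
Here $C$ depends only on $d$.
\end{lemma}

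\begin{proof}
The Chow form of $X$ is a nonzero polynomial $\mathrm{Ch}(\pi)$, of degree $d'D$, which vanishes exactly when $\ker\pi$ meets $X\setminus\{0\}$. Let $\pi_I$ run over the coordinate projections onto $\C^{d'}$. For square matrices $G$ put $F(G)=\prod_I\mathrm{Ch}(\pi_IG)$, a nonzero polynomial of degree $t\le CD$.

Let $G_0$ maximize $|F|$ on the ball $\|G-I\|\le1/4$. On the concentric ball of radius $(1+1/t)/4$ we have $|F|\le3|F(G_0)|$. By the Schwarz lemma, $F$ has no zero at distance less than $1/(16t)$ from $G_0$. We take the maps $\pi=\pi_IG_0$. If $|\pi x|<|x|/(16t)$ for some $x\in X$, then a rank one perturbation of $G_0$ would give such a zero. This proves (i). Part (ii) is the Cauchy-Binet formula on $G_0X$.

By (i), $\pi|_X$ is finite, with $D$ sheets. Choose a linear form $\ell$ which separates the points of a generic fibre. The product $\prod(\Lambda-\ell(x))$ over the distinct points of a generic fibre $X\cap\pi^{-1}(w)$ is a homogeneous polynomial in $(\Lambda,w)$ of degree at most $D$. Its discriminant in $\Lambda$ gives the hypersurface in (iii).
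\end{proof}

\begin{proposition}\label{oncones}
Let $1\le k\le d$ and $h(d-k+1)>6k$. Let $X_n$ be deterministic cones of dimension $d'=d-k+2$ and degree $D=n^{k-1}$. Suppose that the $\xi_\alpha$ are $4h$-wise independent and uniformly non-degenerate. Then almost surely:
\begin{enumerate}[nosep,label=(\roman*)]
\item for all large $n$, $\tilde H_n$ does not vanish identically on any component of $X_n$;
\item for every compact $E_0\subset\Omega$, $\frac1D\int_{X_n\cap E_0}|\tilde u_n-\tilde V|\to0$ along every subsequence on which $M_n/n\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to treat a fixed $E_0$. Let $E\subset\Omega$ be a compact neighbourhood of $E_0$, and fix $\epsilon\in(0,1)$. For each $n$, let $\pi$ be one of the maps given by Lemma \ref{projections} for $X_n$. Take a fixed ball $\mathbf B\subset\C^{d'}$, centred at $0$, which contains the $1$-neighbourhoods of all the sets $\pi(E)$ and $\pi(\{1\}\times K)$. Put $\rho=n^{-k}$ and $s=n^{-3k}$.

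\medskip

\noindent\textit{Step 1: sheets.} Call $w\in\mathbf B$ \textit{admissible} if $B(w,\rho)$ contains neither $0$ nor a branch value. A hypersurface of degree at most $D^2$ has volume $O(D^2)$ in a fixed ball, and volume at least $c\rho^{2d'-2}$ in a ball of radius $\rho$ about any of its points. By a packing argument, the non-admissible points have measure $O(D^2\rho^2)=O(n^{-2})$.

Over an admissible $w$ there are holomorphic sheets $\sigma_1,\dots,\sigma_D:B(w,\rho)\to X_n$, repeated according to multiplicity. Let $x_i=\sigma_i(w)$. By Lemma \ref{projections} and Cauchy's estimate,
\begin{equation}\label{sheet}
\rho/2\le|x_i|\le CD,\qquad|\sigma_i-x_i|\le CDs/\rho=C\rho/n\quad\text{on }B(w,3s).
\end{equation}
Put $\epsilon_i=\epsilon$ if $x_i\in E$, and otherwise let $\epsilon_i=C_1$, a large constant depending only on $K$. For large $n$, each sheet satisfies
\begin{equation}\label{peak}
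\tilde V\circ\sigma_i\le\tilde V(x_i)+\epsilon_i,\qquad\tfrac1b\log|\tilde p\circ\sigma_i|\ge\tilde V(x_i)-\epsilon_i\qquad\text{on }B(w,3s),
\end{equation}
for some $p\in\cP_b$ with $\|p\|_K\le1$, taken from a finite list which does not depend on $n$. For $x_i\in E$, this follows from \eqref{sheet}, the continuity of $V=V_K$, and the compactness of $E$. For $x_i\notin E$, use \eqref{sheet} and the boundedness of $\tilde V-\log|x|$, and take $\tilde p$ to be a fixed multiple of the largest coordinate of $x_i$.

\medskip

\noindent\textit{Step 2: a lower bound on every sheet.} Choose $l$ so that $t=n-bl$ lies within $b$ of $n/\log^2n$. Consider the polynomials $f\in\cP_n$ with $\tilde f=\tilde p^{\,l}\cdot(g\circ\pi)$, where $g$ is homogeneous of degree $t$ on $\C^{d'}$. They form a space of dimension $m\ge ct^{d'-1}$. By Lemma \ref{growth},
$$
\|f\|_\tau\le\|g\|_{\mathbf B}\le e^{O(t\log n)}\|g\|_{L^2(B(w,s))}.
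$$
Since $\tilde V(x_i)=O(\log n)$ and $t\log n=o(n)$, it follows from \eqref{peak} that
$$
\|\tilde f\circ\sigma_i\|_{L^2(B(w,s))}\ge e^{n(\tilde V(x_i)-\epsilon_i-o(1))}\|f\|_\tau
$$
on this space, uniformly in $w$ and $i$. By Lemma \ref{minmax} and Theorem \ref{smallball}, for large $n$,
\begin{equation}\label{good}
\sup_{B(w,s)}\tilde u_n\circ\sigma_i>\tilde V(x_i)-2\epsilon_i
\end{equation}
outside an event of probability $Cm^{-h/6}$.

Call $w$ \textit{good} if it is admissible and \eqref{good} holds for every $i$. As $h(d'-1)\ge6k+1$, an admissible point fails to be good with probability at most $CDm^{-h/6}=O(n^{-8/7})$. By Fubini's theorem, Markov's inequality and the Borel-Cantelli lemma, almost surely the points of $\mathbf B$ which are not good have measure at most $1/\log n$ for all large $n$. Every component of $X_n$ contains a sheet over a good point. This proves (i).

\medskip

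\noindent\textit{Step 3: averaging.} Let $w$ be good. By \eqref{hom-upper} and \eqref{peak}, on $B(w,3s)$ we have
$$
0\le(\tilde V+\delta_n-\tilde u_n)\circ\sigma_i\le\phi_i:=\tilde V(x_i)+\epsilon_i+\delta_n-\tilde u_n\circ\sigma_i.
$$
The function $\phi_i$ is superharmonic, and by \eqref{good} it is at most $3\epsilon_i+\delta_n$ at some $w_0\in B(w,s)$. Since $B(w,s)\subset B(w_0,2s)\subset B(w,3s)$, its mean over $B(w,s)$ is at most $4^{d'}(3\epsilon_i+\delta_n)$.

For $w\in\C^{d'}$ define
$$
S(w)=\frac1D\sum_{x\in X_n\cap\pi^{-1}(w)}(\tilde V+\delta_n-\tilde u_n)(x),
$$
and let $S_0\le S$ be the part of this sum with $x\in E_0$. Let $\bar S(w)$ and $\bar S_0(w)$ be their means over $B(w,s)$. For large $n$, a sheet which meets $E_0$ over $B(w,s)$ has $x_i\in E$. So if $\delta_n\le1$, then
\begin{equation}\label{means}
0\le\bar S\le C,\qquad\bar S_0\le4^{d'}(3\epsilon+\delta_n)\qquad\text{at all good points}.
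\end{equation}

The fibre averages of $\tilde V$ and $\tilde u_n$ are plurisubharmonic on $\C^{d'}$. They belong to the Lelong class by Lemma \ref{projections}(i). Thus $\bar S$ is a difference of two functions in the Lelong class. The functions $U$ in this class with $\sup_{\mathbf B}U=0$ form a bounded subset of $L^2(\mathbf B)$, by the compactness theorem for plurisubharmonic functions. Hence $\bar S$ is within a bounded $L^2(\mathbf B)$-distance of a constant. Since most points are good, \eqref{means} shows that this constant is bounded, and so $\|\bar S\|_{L^2(\mathbf B)}\le C$. Applying the Cauchy-Schwarz inequality on the set of points which are not good, we get
$$
\int_{\C^{d'}}S_0=\int_{\mathbf B}\bar S_0\le C\big(\epsilon+\delta_n+(\log n)^{-1/2}\big),
$$
with $C$ independent of $\epsilon$.

Finally, $|\tilde u_n-\tilde V|\le(\tilde V+\delta_n-\tilde u_n)+\delta_n$, and $X_n\cap E_0$ has volume $O(D)$. Summing over the maps $\pi$ by Lemma \ref{projections}(ii), and letting $\epsilon\to0$ along a sequence, we obtain (ii).
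\end{proof}

For $k$ polynomials $H_n^1,\dots,H_n^k$, let $Z_n^k$ be $n^{-k}$ times the current of integration, with multiplicities, over their common zero set in $\C^d$. We set $Z_n^k=0$ if this set has a component of codimension less than $k$.

\begin{theorem}\label{common}
Let $K\subset\C^d$ be a regular compact set, and let $\tau$ be a Bernstein-Markov measure on $K$. Let $1\le k\le d$, and let $h$ be an integer with $h(d-k+1)>6k$; for instance, $h=6k+1$. Form $H_n^1,\dots,H_n^k$ from $k$ mutually independent families of coefficients, each of which is identically distributed, non-degenerate and $4h$-wise independent.

Almost surely, the common zero set has no component of codimension less than $k$ for all large $n$. Moreover,
$$
Z_n^k\to(dd^cV_K)^k
$$
in probability if each family satisfies \eqref{tail}, and almost surely if each family satisfies \eqref{moment}.
\end{theorem}

\begin{proof}
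Let $X_n^0=\C^{d+1}$. Let $X_n^j$ be the intersection of $X_n^{j-1}$ with the divisor of $\tilde H_n^j$ if this intersection is proper, and otherwise let it be $n^j$ times a fixed linear subspace of codimension $j$. Then $X_n^j$ is a cone of degree $n^j$ which depends only on the first $j$ families. For each $j\le k$ we have $h(d-j+1)>6j$. So we can condition on the first $j-1$ families and apply Proposition \ref{oncones} to $X_n^{j-1}$ and $H_n^j$. In particular, almost surely all of the intersections are proper for large $n$.

Now take a subsequence on which $M_n/n\to0$ for all $k$ families. Put $T_n^j=n^{-j}[X_n^j]$, and suppose inductively that $T_n^{j-1}\to(dd^c\tilde V)^{j-1}$ on $\Omega$. These currents are positive and $\tilde V$ is continuous on $\Omega$, so Proposition \ref{oncones}(ii) gives
$$
\tfrac1n\log|\tilde H_n^j|\;T_n^{j-1}\to\tilde V\,(dd^c\tilde V)^{j-1}.
$$
Applying $dd^c$ and the Poincar\'e-Lelong formula, we get $T_n^j\to(dd^c\tilde V)^j$ on $\Omega$. The currents $T_n^k$ and $(dd^c\tilde V)^k$ are the pullbacks of $Z_n^k$ and $(dd^cV)^k$ under the projection $\Omega\cong\C^*\times\C^d\to\C^d$. Hence $Z_n^k\to(dd^cV)^k$ along the subsequence. Both convergence statements now follow from Lemma \ref{upper}.
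\end{proof}

\end{document}
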